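\documentclass[12pt,a4paper]{amsart}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\sgn}{sgn}

\title[Monotone complexity two $T$-spaces that are not Fano]{Compact monotone complexity two $T$-spaces that are not Fano}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a compact monotone Hamiltonian $T$-space of complexity two need not be diffeomorphic to a Fano manifold. In every sufficiently large even dimension we construct simply connected examples that are not formal, and hence not homotopy equivalent to any compact K\"ahler manifold. The examples represent infinitely many symplectomorphism classes, yet they all have the Duistermaat-Heckman measure and the real equivariant cohomology ring of a single Fano manifold. Thus the comparison with Fano manifolds and the finiteness results known for toric and for tall complexity one spaces fail in complexity two.
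\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact complex manifold with ample anticanonical bundle is called {\bf Fano}. The topology of these manifolds is very restricted. They are simply connected, they fall into finitely many diffeomorphism types in each dimension (see \cite{KMM}), and, like all compact K\"ahler manifolds, they are formal (see \cite{DGMS}). Each of them carries a K\"ahler form representing its first Chern class. Forgetting the complex structure leads to the following notion: A symplectic manifold $(M,\omega)$ is {\bf (positive) monotone} if $c_1$ is a positive multiple of $[\omega]$.

How much of the topology of Fano manifolds is forced by this condition? In dimension at most four all of it is, since every compact monotone symplectic manifold is then diffeomorphic to a Fano manifold (see \cite{McDuff}). In dimension twelve there are examples with infinite fundamental group (see \cite{Reznikov,FP10}). Symmetry is expected to restore the analogy: Fine and Panov conjectured in \cite{FP15} that a compact monotone six-manifold with a Hamiltonian circle action is diffeomorphic to a Fano threefold.

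Recall that a {\bf Hamiltonian $T$-space} $(M,\omega,\Phi)$ is a connected symplectic manifold with an effective Hamiltonian action of a compact torus $T$ and a moment map $\Phi$. Its {\bf complexity} is $\frac12\dim M-\dim T$, so the conjecture of Fine and Panov concerns complexity two. Charton, Sabatini and Sepe placed it within the following program.

\begin{problem}[{\cite[Problem 1.1]{CSS}}]\label{prob:main}
Decide which compact monotone Hamiltonian $T$-spaces are diffeomorphic to Fano manifolds.
\end{problem}

In low complexity the published answers are positive. Complexity zero follows from Delzant's classification \cite{Delzant}. Compact monotone complexity one spaces are simply connected and have Todd genus one by \cite{SS}. By \cite{CSS}, the tall ones are equivariantly symplectomorphic to Fano manifolds, are determined by their Duistermaat-Heckman measures, and, if $c_1=[\omega]$, form finitely many equivalence classes in each dimension. In dimension six there is substantial evidence for the conjecture (see \cite{Cho,LP,CK}), and finiteness results for monotone GKM$_3$ spaces are proved in \cite{KSZ}. In the other direction, multiplying the twelve-dimensional examples by a monotone toric manifold gives spaces of complexity six that are not Fano. We know of no published example of smaller complexity.

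\subsection{The results}
Our main result is that the analogy with Fano manifolds breaks down in complexity two.

\begin{theorem}\label{thm:main}
There exists $n_0$ such that, for every $n\geq n_0$, there is a compact, simply connected, monotone complexity two $T$-space of dimension $2n$ that is not homotopy equivalent to any compact K\"ahler manifold.
\end{theorem}

The obstruction is invisible to the invariants that are normally used to study such spaces. Theorem \ref{thm:main} is a consequence of the following more precise statement.

\begin{theorem}\label{thm:family}
For every $n\geq n_0$ there are compact, simply connected complexity two $T$-spaces $(X_k,\omega_k,\Phi_k)$, $k\geq0$, of dimension $2n$ with $c_1=[\omega_k]$ and the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $X_0$ is a Fano manifold and $\omega_0$ is an invariant K\"ahler form.
\item All the $X_k$ have the same moment polytope and Duistermaat-Heckman measure. There are isomorphisms of algebras $H^*_T(X_k;\R)\cong H^*_T(X_0;\R)$ that match the equivariant Chern classes.
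\item For $k\geq1$, $X_k$ is not formal.
\item Any symplectomorphism class contains only finitely many of the $(X_k,\omega_k)$.
\end{enumerate}
\end{theorem}

In particular, the conclusions of \cite[Theorems 1.4, 1.5, 1.8 and Corollaries 1.6, 1.9]{CSS} all fail for compact monotone complexity two $T$-spaces. We record the failure of finiteness separately.

\begin{corollary}\label{cor:infinite}
For every $n\geq n_0$, infinitely many pairwise non-symplectomorphic compact complexity two $T$-spaces of dimension $2n$ with $c_1=[\omega]$ share one Duistermaat-Heckman measure.
\end{corollary}

The number $n_0$ produced by the proof is large, and we do not estimate it. Our results do not decide the conjecture of Fine and Panov, which is about dimension six. They show that it cannot be extended to all dimensions by bounding the complexity by two.

The construction starts from the equation
\begin{equation}\label{eq:intro}
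u_1u_2+y_1y_2+s^2x_1x_2x_3+\lambda st=0
\end{equation}
in a toric orbifold. For $\lambda\neq0$ it defines a Fano manifold with a torus action of complexity two. For $\lambda=0$ it defines a singular variety, but two components of the moment map send the singular set to the complement of an open triangle in the plane. We may therefore let $\lambda$ be a function of these two components with a zero of order $k$ inside the triangle. The resulting hypersurface is still smooth, symplectic and monotone. It contains an eight-dimensional submanifold, fixed by a circle, on which a secondary cohomology operation takes the value $\pm k$. A bundle construction transfers this value to a monotone space of the same complexity.

Several ideas come from earlier work. Twisting the reduced spaces over the moment polytope is in the spirit of Tolman's non-K\"ahler example \cite{Tolman} and of the paintings of Karshon and Tolman \cite{KT} (see also \cite{CKT}). The criterion for a zero set to be symplectic is Donaldson's \cite{Donaldson}. To make the hypersurface monotone we repeat variables that do not occur in \eqref{eq:intro}, which is the duplication of free weights of \cite{FHN}. The secondary operation is a polarized form of a product of Fern\'andez and Mu\~noz \cite{FM}, and an instance of the pentagonal Massey tensor of Nagy and Nordstr\"om \cite{NN}. The passage from a fixed submanifold to the Borel construction was used for triple Massey products by St\c{e}pie\'n and Tralle \cite{ST}.

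\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the facts about Hamiltonian actions that we use and introduces the obstruction to formality. In Section \ref{sec:family} we construct the hypersurfaces $M_k$ and compare them with the Fano manifold $M_0$. Section \ref{sec:sheet} contains the main calculation, which evaluates the obstruction on a submanifold of $M_k$. In Section \ref{sec:proofs} we construct the spaces $X_k$ and prove the results stated above.

\subsection{Conventions}
Cohomology has real coefficients. We identify $S^1$ with $\R/\Z$ and give $\C^\nu$ the form $\frac{i}{2\pi}\sum dz_j\wedge d\bar z_j$. Thus a linear action with weights $\alpha_j$ has moment map $\sum\alpha_j|z_j|^2$, and the reduction of $\C^{\nu}$ by the diagonal circle at level one is a projective space whose lines have area one. We omit the wedge sign in products of forms.

\section{Hamiltonian $T$-spaces and an obstruction to formality}\label{sec:prelim}

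\subsection{Invariants of compact Hamiltonian $T$-spaces}
The {\bf one-skeleton} of a $T$-action is the union of the orbits of dimension at most one. We need the following standard results.

\begin{theorem}\label{thm:standard}
Let $T$ act on a compact symplectic manifold $(M,\omega)$ with moment map $\Phi$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item {\rm(\cite{Kirwan})} Every component of $\Phi$ is a perfect Morse-Bott function with even indices. In particular, $M$ has no odd cohomology if and only if $M^T$ has none. The module $H^*_T(M)$ is free over $H^*(BT)$, and $H^*(M)=H^*_T(M)\otimes_{H^*(BT)}\R$.
\item {\rm(\cite{Kirwan,CS,TW})} The restriction $H_T^*(M)\to H^*_T(M^T)$ is injective. Its image equals the image of the equivariant cohomology of the one-skeleton.
\item {\rm(\cite{Li})} If $M$ is connected, then it has the same fundamental group as the minimum of the moment map of any circle in $T$.
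\item {\rm(\cite[Proposition 3.5]{CSS})} If $M$ is connected and $c_1=[\omega]$, then a unique translate of $\Phi$ satisfies $c_1^T=[\omega-\Phi]$. Its value at a fixed point is minus the sum of the isotropy weights.
\end{enumerate}
\end{theorem}

A moment map as in part (d) is called {\bf normalized}.

\subsection{A secondary invariant}
A manifold is {\bf formal} if its de Rham algebra is joined to its cohomology algebra by a chain of quasi-isomorphisms of commutative differential graded algebras. This property depends only on the homotopy type, and compact K\"ahler manifolds have it by \cite{DGMS}.

Let $\mathcal A$ be a commutative differential graded algebra with no odd cohomology. Let $\xi,\eta,c_1,c_2,c_3$ be cocycles of even degree such that
\[
\xi c_j=d\beta_j,\qquad \eta c_j=d\gamma_j\qquad (j=1,2,3).
\]
We set
\begin{equation}\label{eq:m}
\mathbf m=\sum_{\pi\in S_3}\sgn(\pi)\,c_{\pi(1)}\,\beta_{\pi(2)}\,\gamma_{\pi(3)}.
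\end{equation}

\begin{lemma}[cf.\ \cite{FM,NN}]\label{lem:mu}
The element $\mathbf m$ is closed, and its class depends only on the classes of $\xi,\eta,c_1,c_2,c_3$. If $\mathcal A$ is formal, then this class is zero.
\end{lemma}

\begin{proof}
An alternating sum that is symmetric in two of the indices vanishes. This gives $d\mathbf m=0$. Two choices of $\beta_j$ differ by a cocycle of odd degree, hence by some $d\rho_j$. The corresponding change of $\mathbf m$ is cohomologous to $-\sum\sgn(\pi)c_{\pi(1)}\rho_{\pi(2)}\eta c_{\pi(3)}=0$. If $\xi$ is replaced by $\xi+d\alpha$, we may replace $\beta_j$ by $\beta_j+\alpha c_j$, and $\mathbf m$ is unchanged. The same arguments apply to $\gamma_j$ and $\eta$. If $c_1$ is replaced by $c_1+d\alpha$, we may replace $\beta_1,\gamma_1$ by $\beta_1+\xi\alpha$, $\gamma_1+\eta\alpha$. Then $\mathbf m$ changes by $d\big(\alpha(\beta_2\gamma_3-\beta_3\gamma_2)\big)$. The cases of $c_2$ and $c_3$ are symmetric.

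It follows that the class of $\mathbf m$ is preserved by quasi-isomorphisms. If the differential is zero, we may take $\beta_j=\gamma_j=0$.
\end{proof}

\begin{definition}
Let $X$ be a compact oriented manifold with no odd cohomology. Given classes as above whose degrees add up to $\dim X+2$, we set
\[
\mu_X(\xi,\eta;c_1,c_2,c_3)=\int_X\mathbf m .
\]
\end{definition}

By Lemma \ref{lem:mu}, if $\mu_X$ takes a non-zero value, then $X$ is not formal.

\section{A family of compact monotone complexity two $T$-spaces}\label{sec:family}

\subsection{The ambient toric orbifold}
Let $m_0=2$, and let $m_1,\dots,m_5\geq2$ be integers such that
\begin{equation}\label{eq:sizes}
m_4>2(m_1+m_2)+1,\qquad m_5>m_1+m_2+m_3+m_4 .
\end{equation}
We consider $\C^\nu$, where $\nu=10+m_0+\dots+m_5$, with the coordinates
\[
s,\,t,\,u_1,\,u_2,\,y_1,\,y_2,\,x_1,\,x_2,\,x_3,\,z\in\C,\qquad w_j\in\C^{m_j}\quad(j=0,\dots,5).
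\]
We use the following functions throughout:
\begin{gather*}
a=|x_2|^2-|x_1|^2,\qquad b=|x_3|^2-|x_1|^2,\qquad h=|u_1|^2-|u_2|^2,\\
P=|s|^2+|u_1|^2+|y_1|^2,\qquad Q=|t|^2+|u_2|^2+|y_2|^2 .
\end{gather*}
Let $\cZ\subset\C^\nu$ be the set of solutions of the eight equations
\begin{equation}\label{eq:level}
\begin{gathered}
P+|x_2|^2+|x_3|^2-3|x_1|^2=1,\qquad Q+|x_1|^2-|z|^2=2,\\
|w_0|^2+a+b=2,\qquad |w_1|^2-a=m_1,\qquad |w_2|^2-b=m_2,\\
|w_3|^2-h=m_3,\qquad |w_4|^2+h=m_4,\qquad |w_5|^2+|z|^2=m_5+1 .
\end{gathered}
\end{equation}
The left-hand sides form the moment map of an effective linear action of $G=(S^1)^8$. We write $\kappa\in\Z^8$ for the vector of right-hand sides. The equations bound first $z$, then $x_1$, and then all other coordinates, so $\cZ$ is compact. On $\cZ$ we have
\begin{equation}\label{eq:PQ}
P=1+|x_1|^2-a-b,\qquad P+Q=3+|z|^2-a-b\geq1 .
\end{equation}
Each of the four monomials
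\begin{equation}\label{eq:monomials}
st,\qquad u_1u_2,\qquad y_1y_2,\qquad s^2x_1x_2x_3
\end{equation}
has $G$-weight $\chi=(1,1,0,\dots,0)$. Adding the coefficients in each equation of \eqref{eq:level} shows that
\begin{equation}\label{eq:adjunction}
\kappa=(\text{sum of the $G$-weights of the $\nu$ coordinates})-\chi .
\end{equation}

\begin{lemma}\label{lem:regular}
The integers $m_1,\dots,m_5$ can be chosen so that \eqref{eq:sizes} holds and $G$ acts on $\cZ$ with finite stabilizers.
\end{lemma}

\begin{proof}
Suppose that $p\in\cZ$ has infinite stabilizer. Then the weights of its non-zero coordinates lie in a hyperplane spanned by weights. A normal vector $g=(g_1,\dots,g_8)$ of this hyperplane satisfies $\langle g,\kappa\rangle=0$. There are finitely many such hyperplanes, and they do not depend on the $m_j$. Hence we can choose the $m_j$, subject to \eqref{eq:sizes}, so that $\langle g,\kappa\rangle\neq0$ whenever $(g_4,\dots,g_8)\neq0$.

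It remains to exclude $g=(g_1,g_2,g_3,0,\dots,0)$ with $g_1+2g_2+2g_3=0$. Since $P+Q>0$ at $p$, we have $g_1g_2=0$. The weight of $x_1$ on $g$ is $-3g_1+g_2-2g_3$, and that of $x_2$ and $x_3$ is $g_1+g_3$. If $g_1=0$, then $g_2\neq0$ and the weight of $x_1$ is $3g_2$. So $Q=x_1=0$ at $p$, against the second equation in \eqref{eq:level}. If $g_2=0$, then $g_1\neq0$ and the weights of $x_1,x_2,x_3$ are $-2g_1,g_1/2,g_1/2$. So $P=x_1=x_2=x_3=0$ at $p$, against the first equation.
\end{proof}

We fix such integers from now on. The quotient $V=\cZ/G$ is a projective toric orbifold of complex dimension $\nu-8$ with its reduced K\"ahler form. We set
\[
f=u_1u_2+y_1y_2+s^2x_1x_2x_3 .
\]
The next result says that the hypersurfaces \eqref{eq:intro} avoid the orbifold points of $V$.

\begin{lemma}\label{lem:free}
If $p\in\cZ$ satisfies $f+\lambda st=0$ for some $\lambda\in\C$, then the stabilizer of $p$ in $G$ is trivial.
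\end{lemma}

\begin{proof}
Write $X=|x_1|^2$. On $\cZ$, the squared norms of the sixteen variables $s,t,\dots,w_5$ are affine functions, with integer coefficients, of the eight quantities
\[
X,\ a,\ b,\ |z|^2,\ |u_1|^2,\ |u_2|^2,\ |y_1|^2,\ |y_2|^2 .
\]
Consider the system formed by those squared norms that vanish at $p$. Their linear parts are independent by Lemma \ref{lem:regular}. As in Delzant's construction, the stabilizer is trivial if and only if these linear parts extend to a $\Z$-basis. This property is unaffected by adding an integer multiple of one function to another. It is also unaffected by discarding a function that contains, with coefficient $\pm1$, a quantity occurring in no other function of the system.

First we eliminate $|u_i|^2$ and $|y_i|^2$. Apart from themselves, they occur only in
\[
|s|^2=P-|u_1|^2-|y_1|^2,\qquad |t|^2=Q-|u_2|^2-|y_2|^2,\qquad |w_3|^2,\qquad |w_4|^2,
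\]
where $P=1+X-a-b$ and $Q=2+|z|^2-X$. At most one of $w_3,w_4$ vanishes at $p$.
\begin{itemize}[leftmargin=*]
\item Suppose that neither vanishes. If $|s|^2$ is in the system, it can be discarded when $(u_1,y_1)\neq0$, and it reduces to $P$ otherwise. Likewise $|t|^2$ is discarded or reduces to $Q$.
\item Suppose that one of them vanishes and $u_1u_2=0$. The two vanishing functions fix $(|u_1|^2,|u_2|^2)$ to be $(0,m_3)$ or $(m_4,0)$. As before, $|s|^2$ is discarded or reduces to $P$ or $P-m_4$, and $|t|^2$ is discarded or reduces to $Q$ or $Q-m_3$.
\item Suppose that one of them, say $w_j$, vanishes and $u_1u_2\neq0$. The equation forces $y_1y_2\neq0$ or $s\neq0$. In the first case we discard $|s|^2$ and $|t|^2$ (if present), and then $|w_j|^2$. In the second case we discard $|w_j|^2$ using $|u_1|^2$, and then $|t|^2$ (if present) using $|u_2|^2$.
\end{itemize}

Next we eliminate $|z|^2$. It occurs only in $Q$ and in at most one of the functions $|z|^2$, $|w_5|^2$ of the system. Hence the function involving $Q$ is either discarded or replaced by one with linear part $\pm X$.

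Up to sign, we are left with an independent subset of the forms
\[
X,\quad X+a,\quad X+b,\quad X-a-b,\quad a,\quad b,\quad a+b .
\]
Any two of these extend to a basis of $\Z^3$. Computing determinants shows that the only independent triples that are not bases come from the following sets of functions, where $c\in\{0,m_4\}$:
\[
\{|x_2|^2,|x_3|^2,|w_0|^2\},\ \ \{|x_2|^2,|x_3|^2,P-c\},\ \ \{|x_2|^2,|w_2|^2,P-c\},\ \ \{|x_3|^2,|w_1|^2,P-c\}.
\]
None of these sets vanishes at a point of $\cZ$. If $x_2=x_3=0$, then $a+b\leq0$, so $w_0\neq0$. If $P=m_4$, then $X=m_4-1+a+b>m_1+m_2$ by \eqref{eq:sizes}, so $x_2x_3\neq0$. If $P=x_2=0$, then $b=1+2X>0$, so $x_3$ and $w_2$ are non-zero. The case $P=x_3=0$ is symmetric.
\end{proof}

\subsection{The twisted hypersurfaces}
Let $\widetilde T\subset(S^1)^\nu$ be the group of elements that multiply the four monomials \eqref{eq:monomials} by a common scalar. Each monomial contains, with exponent one, a variable that occurs in none of the others. Hence $\widetilde T$ is a subtorus of codimension three. It contains $G$, and the torus $T=\widetilde T/G$ has dimension $\nu-11$. It acts on $V$ in a Hamiltonian fashion, and $a,b,h$ are components of the moment map.

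Let
\[
\Theta=\{(a,b)\in\R^2\mid a>0,\ b>0,\ a+b<1\}.
\]
A critical point of $f$ satisfies $u_1=u_2=y_1=y_2=0$, and either $s=0$ or at least two of the $x_i$ vanish. On the other hand, if $(a,b)\in\Theta$ at a point of $\cZ$, then $x_2x_3\neq0$ and $P>0$ by \eqref{eq:PQ}. Therefore
\begin{equation}\label{eq:crit}
(a,b)\notin\Theta\quad\text{at every critical point of $f$ in }\cZ .
\end{equation}

The moment map sends each of the finitely many toric strata of $V$ into an affine subspace whose dimension is that of the $T$-orbits in the stratum. So $(a,b)$ sends the one-skeleton of $V$ into a finite union of lines. We fix a closed disc $\mathbb D\subset\Theta$, with center $(a_0,b_0)$, that is disjoint from these lines. We also fix a smooth function $\Lambda:\R^2\to\C$ such that
\begin{itemize}[leftmargin=*]
\item $\Lambda=(a-a_0)+i(b-b_0)$ near $(a_0,b_0)$,
\item $\Lambda$ has no other zero, and
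\item $|\Lambda|=1$ outside $\mathbb D$.
\end{itemize}

\begin{definition}
Given an integer $k\geq0$ and $\varepsilon>0$, we set $\lambda=\varepsilon\Lambda(a,b)^k$ and
\[
M_k=\{p\in\cZ\mid f+\lambda st=0\}/G\subset V .
\]
\end{definition}

The set $M_k$ is compact and $T$-invariant. It is not empty, since it contains a point with $s=u_i=y_i=x_1=z=0$ and $a=b=1/2$. By Lemma \ref{lem:free}, it lies in the smooth part of $V$. It is the zero set of a smooth section of the line bundle $L_\chi$ associated to $\chi$.

\begin{proposition}\label{prop:symplectic}
Fix $k$. For all sufficiently small $\varepsilon$, $M_k$ is a symplectic submanifold of $V$ of real dimension $2\dim T+4$, and the restricted form $\omega$ satisfies $c_1(M_k)=[\omega]$.
\end{proposition}

\begin{proof}
Let $p\in\cZ$ represent a point of $M_k$. Let $F$ be the polynomial $f+\lambda(p)st$, in which the coefficient is frozen at its value at $p$. The derivative of the defining function at $p$ is $dF+\varepsilon st\,d(\Lambda^k)$. Let $C$ be an upper bound for $2|d(\Lambda^k)|$ on $\cZ$. We claim that, if $\varepsilon$ is small, then
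\begin{equation}\label{eq:estimate}
|dF|>C\varepsilon|st|\quad\text{at every such }p .
\end{equation}
Suppose not. Then there are $\varepsilon_j\to0$ and points $p_j\to p_\infty$ at which $|dF|\leq C\varepsilon_j|st|$. The limit $p_\infty$ is a critical point of $f$. By \eqref{eq:crit}, $|\lambda(p_j)|=\varepsilon_j$ for large $j$. At a zero of $F$ we have, for each $i=1,2,3$,
\begin{align*}
-\lambda st&=u_1\partial_{u_1}F+y_1\partial_{y_1}F+x_i\partial_{x_i}F\\
&=2u_1\partial_{u_1}F+2y_1\partial_{y_1}F+s\,\partial_sF .
\end{align*}
At $p_\infty$ we have $u_1=y_1=0$, and either $s$ or some $x_i$ vanishes. Hence, at $p_j$,
\[
\varepsilon_j|st|=o(1)\,|dF|\leq o(1)\,C\varepsilon_j|st| .
\]
For large $j$ this gives $st=0$, and so $dF=0$ at $p_j$. Since $\lambda(p_j)\neq0$, the equation $dF=0$ implies $s=t=u_i=y_i=0$. This contradicts \eqref{eq:PQ} and proves \eqref{eq:estimate}.

The tangent space of $V$ at $[p]$ is the orthogonal complement of the complex span of the $G$-orbit through $p$. The complex linear form $dF$ vanishes on that span, because $F$ is holomorphic, has weight $\chi$ and vanishes at $p$. So $dF$ keeps its norm when restricted to the tangent space of $V$. By \eqref{eq:estimate}, the derivative of the defining section has complex linear part of strictly larger norm than its antilinear part. By \cite[Section 1]{Donaldson}, the section is transverse to zero and its zero set is symplectic, with normal bundle $L_\chi$. Its real dimension is $2(\nu-9)=2\dim T+4$.

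On the smooth part of $V$, the class of the reduced form is $c_1(L_\kappa)$, and $c_1(V)$ is the class associated to the sum of the weights. Thus $c_1(M_k)=[\omega]$ by \eqref{eq:adjunction}.
\end{proof}

For each $k$ we fix $\varepsilon$ as in Proposition \ref{prop:symplectic}.

\subsection{Comparison with a Fano manifold}
The submanifold $M_0$ is complex for every $\varepsilon>0$. Rescaling $t$ shows that it is independent of $\varepsilon$ up to equivariant biholomorphism. When comparing $M_0$ with $M_k$, we use the same $\varepsilon$ for both.

\begin{lemma}\label{lem:M0}
$M_0$ is a connected Fano manifold on which $T$ acts effectively. All of its cohomology is of Hodge type $(p,p)$.
\end{lemma}

\begin{proof}
The polynomial $f+\varepsilon st$ is irreducible and is not a coordinate. The manifold $M_0$ is the quotient of a non-empty Zariski open subset of its zero set by $G_\C$. Hence $M_0$ is connected and contains a point with no vanishing coordinate, so $T$ acts effectively. It is Fano by Proposition \ref{prop:symplectic}.

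Let $O$ be an orbit of the big complex torus of $V$. The ratios of those monomials \eqref{eq:monomials} that are non-zero on $O$ generate a saturated sublattice of the character lattice of $O$, and the only relations among them are the obvious ones. So $M_0\cap O$ is empty, or equals $O$, or is the product of a complex torus with the complement of a hyperplane arrangement in a projective space. The Hodge-Deligne polynomial of each of these pieces has only terms of type $(p,p)$. This polynomial is additive and $M_0$ is smooth and projective, so the last claim follows.
\end{proof}

Let $\Omega\subset V$ be the open set on which $(a,b)\notin\mathbb D$. It contains the one-skeleton of $V$. Since $|\Lambda|=1$ there, the substitution
\begin{equation}\label{eq:R}
R:\ t\mapsto\Lambda(a,b)^k\,t
\end{equation}
defines an equivariant diffeomorphism of $\Omega$. It preserves the moment map and sends $M_k\cap\Omega$ onto $M_0\cap\Omega$.

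\begin{proposition}\label{prop:compare}
For every $k$, $M_k$ is a compact, simply connected complexity two $T$-space with no odd cohomology. The map $R$ identifies the fixed submanifolds of $M_k$ and $M_0$, together with their symplectic forms and equivariant normal bundles. It induces an isomorphism $H_T^*(M_k)\cong H^*_T(M_0)$ that matches the equivariant Chern classes.
\end{proposition}

\begin{proof}
At a fixed point we have $da=db=0$. Hence the derivative of $R$ there is that of a constant rotation of $t$, which is symplectic. This proves the statement about fixed submanifolds. The map $R$ also identifies the one-skeleta of $M_k$ and $M_0$. By Theorem \ref{thm:standard}(b), the two equivariant cohomology rings are then the same subring of $H_T^*(M_0^T)$. The equivariant Chern classes agree because their restrictions to the fixed set agree.

By Theorem \ref{thm:standard}(a) and Lemma \ref{lem:M0}, $M_k$ is connected and has no odd cohomology. The action is effective because its isotropy weights are those of $M_0$. The minimum of the moment map of a generic circle is a fixed submanifold, which $R$ identifies with the corresponding one in $M_0$. Since Fano manifolds are simply connected, so is $M_k$ by Theorem \ref{thm:standard}(c).
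\end{proof}

\section{A fixed submanifold that is not formal}\label{sec:sheet}

\subsection{The submanifold and its line bundles}
Let $V'\subset V$ be defined by the vanishing of $y_1$, $y_2$, $w_5$, and of all coordinates of $w_0,\dots,w_4$ other than the first ones. On $V'$ we regard $w_0,\dots,w_4$ as scalars. Let $S$ be the circle that acts with weight $-1$ on $y_2$, with weight $+1$ on the other coordinates that vanish on $V'$, and trivially on the remaining ones. It preserves the monomials \eqref{eq:monomials}, so it defines a circle in $T$.

The suborbifold $V'$ has complex dimension five. It is a component of the fixed set of $S$, with normal weights $\pm1$. The defining section of $M_k$ is $S$-invariant, so along $V'$ its derivative vanishes in the normal directions. Therefore
\[
W=W_k=M_k\cap V'
\]
is a union of components of $M_k^S$ of real dimension eight, and $S$ acts on its normal bundle with weights $\pm1$. We denote its complex codimension by $r$, which does not depend on $k$. By Theorem \ref{thm:standard}(a) and Proposition \ref{prop:compare}, $W$ has no odd cohomology. On $W$, the equations \eqref{eq:level} give
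\begin{equation}\label{eq:onW}
|s|^2+|u_1|^2=1+|x_1|^2-a-b,\qquad |t|^2+|u_2|^2+|x_1|^2=m_5+3 .
\end{equation}

Let $\widehat W\subset\cZ$ be the preimage of $W$, and set
\[
t'=\lambda t+sx_1x_2x_3 .
\]
The equation of $W$ reads $st'+u_1u_2=0$. The functions $s,u_1,u_2,t'$ have no common zero on $\widehat W$. Indeed, if $s=u_1=u_2=0$, then $\lambda\neq0$ by \eqref{eq:crit} and $t\neq0$ by \eqref{eq:PQ}. Thus the matrix $\left(\begin{smallmatrix}s&u_1\\-u_2&t'\end{smallmatrix}\right)$ has rank exactly one, and we can write
\begin{equation}\label{eq:factor}
s=\sigma_1\sigma_2,\qquad u_1=\sigma_1\tau_1,\qquad u_2=-\sigma_2\tau_2,\qquad t'=\tau_1\tau_2,\qquad |\sigma_2|^2+|\tau_1|^2=1 .
\end{equation}
These factorizations form a principal circle bundle $\widetilde W\to\widehat W$. We lift the action of $\widetilde T$ by letting $\sigma_1,\sigma_2,\tau_1,\tau_2$ transform like $s,1,u_1/s,u_2$ respectively. Then $G\times S^1$ acts freely on $\widetilde W$ with quotient $W$.

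Every Laurent monomial $\varphi$ in the coordinates and in $\sigma_i,\tau_i$ transforms by a character of $\widetilde T\times S^1$. So it defines a $T$-equivariant Hermitian line bundle $L(\varphi)$ on $W$, of which $\varphi$ is an invariant section wherever it is defined. We say that $\varphi$ is a {\bf unit} at a point if none of the variables occurring in it vanishes there. Consider the monomials
\[
\varphi_1=\frac{w_1}{w_0},\quad \varphi_2=\frac{w_2}{w_0},\quad \varphi_3=\frac{\tau_1}{w_4},
\qquad\quad
\psi_1=\frac{s}{x_2},\quad\psi_2=\frac{s}{x_3},\quad\psi_3=\frac{\sigma_2}{w_3}.
\]
By \eqref{eq:level} and \eqref{eq:factor}, the ratios
\begin{equation}\label{eq:ratios}
\frac{\varphi_1}{\psi_1}=\frac{x_2w_1}{sw_0},\qquad
\frac{\varphi_2}{\psi_2}=\frac{x_3w_2}{sw_0},\qquad
\frac{\varphi_3}{\psi_3}=\frac{u_1w_3}{sw_4}
\end{equation}
are invariant under $G\times S^1$. Hence $L(\varphi_j)$ and $L(\psi_j)$ have the same underlying line bundle, which we denote by $L_j$. We define integral classes in $H^2(W)$ by
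\[
\xi=c_1(L(x_1)),\qquad\eta=c_1(L(\tau_2)),\qquad c_j=c_1(L_j)\quad(j=1,2,3).
\]
Finally, we set
\[
D=\{x_1=0\}\subset W,\qquad E=\{\tau_2=0\}\subset W,\qquad \theta=1-a_0-b_0>0 .
\]

\begin{lemma}\label{lem:units}
\mbox{}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item On $D$ we have $t\neq0$. If some $\varphi_j$ is not a unit at a point of $D$, then $\lambda=0$ and $h\leq0$ at that point.
\item If some $\psi_j$ is not a unit at a point of $E$, then $\lambda=0$ and $h\geq\theta$ at that point.
\end{enumerate}
\end{lemma}

\begin{proof}
On $D$ we have $a,b\geq0$ and $a+b+|u_1|^2\leq1$. Hence $w_0,w_1,w_2,w_4$ are non-zero by \eqref{eq:level}. Moreover $|u_2|^2=|u_1|^2-h\leq1+m_3$, so $t\neq0$ by \eqref{eq:onW} and \eqref{eq:sizes}. Thus $\varphi_j$ can fail to be a unit only if $\tau_1=0$. In that case $u_1=0$ and $t'=\lambda t=0$, which proves (i).

On $E$ we have $u_2=t'=0$. Hence $h=|u_1|^2\geq0$ and $w_3\neq0$. If some $\psi_j$ is not a unit, then $sx_2x_3=0$, and so $\lambda t=0$. Suppose that $t=0$. Then $|x_1|^2=m_5+3$ by \eqref{eq:onW}. Since $a\geq-m_1$, $b\geq-m_2$, $a+b\leq2$ and $h\leq m_4$, the inequalities \eqref{eq:sizes} show that $x_2,x_3,s$ are all non-zero, a contradiction. Therefore $\lambda=0$, that is, $(a,b)=(a_0,b_0)$. This gives $x_2x_3\neq0$. Hence $s=0$, and $h=\theta+|x_1|^2$ by \eqref{eq:onW}.
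\end{proof}

\begin{corollary}\label{cor:products}
We have $\xi c_j=\eta c_j=0$ in $H^4(W)$ for $j=1,2,3$.
\end{corollary}

\begin{proof}
By the choice of $\mathbb D$, the function $\lambda$ does not vanish on $W^T$. By Lemma \ref{lem:units}(i), $W^T$ is covered by the open sets on which $x_1$ and $\varphi_j$, respectively, are units. The bundle $L(x_1)$ is equivariantly trivial on the first, and $L(\varphi_j)$ on the second. So the product of their equivariant Chern classes vanishes on $W^T$. By Theorem \ref{thm:standard}(b), it vanishes on $W$. The same argument applies to $L(\tau_2)$ and $L(\psi_j)$.
\end{proof}

\subsection{The value of the invariant}

\begin{theorem}\label{thm:value}
For $k\geq1$ we have $\mu_W(\xi,\eta;c_1,c_2,c_3)=\pm k$.
\end{theorem}

\begin{proof}
Fix a regular value $\vartheta\in(0,\theta)$ of $h$ on $W$, and set
\[
W_-=\{h\leq\vartheta\},\qquad W_+=\{h\geq\vartheta\},\qquad\Sigma=\{h=\vartheta\}.
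\]
We first choose forms adapted to this decomposition, then reduce the invariant to an integral over $\Sigma$, and finally evaluate that integral.

\medskip
{\bf Step 1: The choice of forms.}
By Lemma \ref{lem:units}, $\varphi_j$ is a unit near $D\cap W_+$ and $\psi_j$ is a unit near $E\cap W_-$. We choose unitary connections $\nabla_j$ and $\nabla_j'$ on $L_j$ such that $\varphi_j/|\varphi_j|$ is $\nabla_j$-parallel near $D\cap W_+$ and $\psi_j/|\psi_j|$ is $\nabla_j'$-parallel near $E\cap W_-$. From now on $c_j$ and $c_j'$ denote their Chern forms. The difference of the connections gives a one-form $\delta_j$ with $c_j-c_j'=d\delta_j$. Near $D\cap E\cap\Sigma$ we have
\begin{equation}\label{eq:delta}
\delta_j=\pm\frac1{2\pi}\,d\arg(\varphi_j/\psi_j).
\end{equation}

We represent $\xi$ and $\eta$ by the pullbacks of Thom forms along the sections $x_1$ and $\tau_2$. We may take their supports so close to $D$ and $E$ that $\xi c_j$ has compact support in $\{h<\vartheta\}$ and $\eta c_j'$ has compact support in $\{h>\vartheta\}$.

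The function $h$ is Morse-Bott with even indices. Its critical manifolds have no odd cohomology, because their $T$-fixed sets have none. So $W_-$ and $W_+$ have no odd cohomology either. Consequently, $H^4_c(\{h<\vartheta\})$ and $H^4_c(\{h>\vartheta\})$ inject into $H^4(W)$. By Corollary \ref{cor:products}, we can write
\[
\xi c_j=d\beta_j,\qquad\eta c_j'=d\gamma_j',
\]
with $\beta_j$ compactly supported in $\{h<\vartheta\}$ and $\gamma_j'$ in $\{h>\vartheta\}$. The forms $\gamma_j=\gamma_j'+\eta\delta_j$ satisfy $d\gamma_j=\eta c_j$.

\medskip
{\bf Step 2: Reduction to $\Sigma$.}
The form $\mathbf m$ of \eqref{eq:m} is supported in $W_-$. There we have $\gamma_j=\eta\delta_j$ and $\eta c_j=\eta\,d\delta_j$. Let $(i,j,l)$ run over the cyclic permutations of $(1,2,3)$. Applying Stokes' theorem twice, we obtain
\begin{align*}
\int_W\mathbf m&=\sum\int_{W_-}\beta_j\,\eta\,d(\delta_i\delta_l)
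=\sum\int_{W_-}\xi c_j\,\eta\,\delta_i\delta_l\\
&=\sum\int_{W_-}\xi\eta\,d\delta_j\,\delta_i\delta_l
=-\int_{W_-}\xi\eta\,d(\delta_1\delta_2\delta_3)
=-\int_\Sigma\xi\eta\,\delta_1\delta_2\delta_3 .
\end{align*}

\medskip
{\bf Step 3: The integral over $\Sigma$.}
The restriction of $\xi\eta$ to $\Sigma$ is supported near $\Gamma=D\cap E\cap\Sigma$. On $\Gamma$ we have $x_1=u_2=0$ and $t'=\lambda t=0$. By Lemma \ref{lem:units}(i), this gives $(a,b)=(a_0,b_0)$. Hence $\Gamma$ is given by
\[
x_1=u_2=0,\qquad |x_2|^2=a_0,\qquad|x_3|^2=b_0,\qquad|u_1|^2=\vartheta,
\]
and conversely all points of $V'$ satisfying these conditions lie in $\Gamma$. On $\Gamma$ we have $|s|^2=\theta-\vartheta$, and $s,t,z,w_0,\dots,w_4$ are all non-zero.

The $G$-weights of these eight variables form a basis of $\Z^8$. So, near $\Gamma$, every point of $V'$ has a unique representative in which they are real and positive. This provides coordinates
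\[
x_1,\ u_2,\ a,\ b,\ h,\ \arg x_2,\ \arg x_3,\ \arg u_1
\]
on $V'$. Since $u_1\neq0$, the implicit function theorem solves the equation $st'+u_1u_2=0$ for $u_2$. Thus $\Gamma$ is a three-torus, parametrized by the three angles. A neighborhood of $\Gamma$ in $\Sigma$ is the product of $\Gamma$ with a four-ball with coordinates $(x_1,a,b)$.

By \eqref{eq:ratios} and \eqref{eq:delta}, the forms $2\pi\delta_j$ are, up to sign, the differentials of the three angles. So $\delta_1\delta_2\delta_3$ is closed near $\Gamma$ and has integral $\pm1$ over $\Gamma$. Near $\Gamma$ we have $\tau_1\neq0$. Hence, on each four-ball, the section $(x_1,\tau_2)$ is given in suitable trivializations by
\[
(x_1,t')=\big(x_1,\ \varepsilon t\Lambda(a,b)^k+sx_1x_2x_3\big).
\]
Scaling the last summand to zero does not change the zero set. So this map has the same local degree as $(x_1,\Lambda^k)$, namely $\pm k$. Therefore $\xi\eta$ is Poincar\'e dual to $\pm k\,\Gamma$ in this neighborhood, and the integral equals $\pm k$.
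\end{proof}

\begin{remark}
For $k\geq1$, the space $M_k$ itself admits no invariant integrable complex structure compatible with $\omega$. Such a structure would make $W$ a K\"ahler manifold, and $W$ is not formal.
\end{remark}

\section{From the fixed submanifold to the total space}\label{sec:proofs}

\subsection{Monotone bundles over projective space}
We normalize the moment map of $M_k$ and denote its component along $S$ by $\Phi_S$. By Proposition \ref{prop:compare}, the image of $\Phi_S$ does not depend on $k$. Fix an integer $N$ with
\begin{equation}\label{eq:N}
N\geq16r,\qquad N\geq\max\Phi_S .
\end{equation}
Let $S$ act diagonally on $M_k\times\C^{N+1}$, with weight one on the second factor. The normalized moment map of this action is $(p,v)\mapsto\Phi_S(p)+|v|^2-(N+1)$. By \eqref{eq:N}, $v\neq0$ on its zero level, so $S$ acts freely there.

\begin{definition}
We denote the reduced space at zero by $(X_k,\omega_k)$.
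\end{definition}

As a manifold, $X_k=(M_k\times S^{2N+1})/S$ is a bundle over $\C P^N$ with fiber $M_k$. So it is compact and simply connected, and it has no odd cohomology. The torus $T'=(T\times(S^1)^{N+1})/S$ acts on it effectively and in a Hamiltonian fashion. Passing from $M_k$ to $X_k$ increases both half the dimension of the manifold and the dimension of the torus by $N$, so the complexity is two. Since we reduce at the zero level of the normalized moment map, the identity in Theorem \ref{thm:standard}(d) descends to $c_1(X_k)=[\omega_k]$. We endow $X_k$ with its normalized moment map $\Phi_k$.

The fixed submanifold $W$ gives rise to a submanifold
\[
\iota:Y=W\times\C P^N\hookrightarrow X_k
\]
of complex codimension $r$. Let $y$ be the positive generator of $H^2(\C P^N;\Z)$. Since $S$ acts on the normal bundle of $W$ with weights $\pm1$, the Euler class of the normal bundle of $Y$ has the form $e=\pm y^r+e_+$. Here $e_+$ lies in the ideal generated by the classes of positive even degree on $W$. As $\dim W=8$, we have $e_+^5=0$. Expanding $(e-e_+)^5$ gives an integral class $e'$, polynomial in $e$ and $e_+$, such that
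\[
e\,e'=y^{5r}.
\]
We define integral classes on $X_k$ by
\begin{equation}\label{eq:hats}
\hat\xi=\iota_!\big(y^{N-16r}\xi\big),\qquad\hat\eta=\iota_!(\eta),\qquad\hat c_j=\iota_!(e'c_j).
\end{equation}

\begin{proposition}\label{prop:transfer}
For $k\geq1$, the invariant $\mu_{X_k}(\hat\xi,\hat\eta;\hat c_1,\hat c_2,\hat c_3)$ is defined and equals $\pm k$.
\end{proposition}

\begin{proof}
The degrees of the five classes add up to $2N+2r+10=\dim X_k+2$. Let $\mathrm{pr}$ be the projection of a tubular neighborhood of $Y$, and let $\varpi$ be a Thom form supported in this neighborhood. We represent $y$ by a closed form on $\C P^N$, and we take forms $\xi,\eta,c_j,\beta_j,\gamma_j$ on $W$ as in the definition of $\mu_W$. Then $\hat\xi$ and $\hat\eta$ are represented by $\varpi\,\mathrm{pr}^*(y^{N-16r}\xi)$ and $\varpi\,\mathrm{pr}^*\eta$.

Since $\iota^*\hat c_j=ee'c_j=y^{5r}c_j$, we can represent $\hat c_j$ by a form that equals $\mathrm{pr}^*(y^{5r}c_j)$ on the support of $\varpi$. Then
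\[
\hat\beta_j=\varpi\,\mathrm{pr}^*\big(y^{N-11r}\beta_j\big),\qquad
\hat\gamma_j=\varpi\,\mathrm{pr}^*\big(y^{5r}\gamma_j\big)
\]
are primitives of $\hat\xi\hat c_j$ and $\hat\eta\hat c_j$. Let $\mathbf m$ be the form \eqref{eq:m} on $W$. The invariant of $X_k$ equals
\[
\int_{X_k}\varpi^2\,\mathrm{pr}^*\big(y^{N-r}\mathbf m\big)=\int_Y e\,y^{N-r}\mathbf m=\pm\int_W\mathbf m .
\]
The last equality holds because $\mathbf m$ has top degree on $W$, so that $e_+\mathbf m=0$. The result now follows from Theorem \ref{thm:value}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:family}]
The spaces $X_k$ have complex dimension $\nu-9+N$, where $N$ is any integer satisfying \eqref{eq:N}. This gives every dimension from some $n_0$ on. We have already seen that they are compact, simply connected complexity two $T'$-spaces with $c_1=[\omega_k]$.

The space $X_0$ is a K\"ahler reduction of $M_0\times\C^{N+1}$, and its K\"ahler form represents $c_1$. This proves (i).

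The equivariant cohomology of $X_k$ is
\[
H^*_{T'}(X_k)=H^*_{T\times(S^1)^{N+1}}(M_k\times S^{2N+1})=H^*_T(M_k)[v_0,\dots,v_N]/(v_0\cdots v_N),
\]
and its fixed set consists of $N+1$ copies of $M_k^T$. By Proposition \ref{prop:compare}, $R$ induces an isomorphism $H^*_{T'}(X_k)\cong H^*_{T'}(X_0)$. It is compatible with restriction to the fixed sets and matches the equivariant Chern classes. By the localization formula, it is also compatible with integration. The Duistermaat-Heckman measure is determined by the integrals of the powers of $[\omega_k-\Phi_k]=c_1^{T'}$, and its support is the moment polytope. This proves (ii).

Part (iii) follows from Proposition \ref{prop:transfer} and Lemma \ref{lem:mu}.

To prove (iv), we observe that $X_0$ is an algebraic $M_0$-bundle over $\C P^N$. By Lemma \ref{lem:M0}, all of its cohomology is of type $(p,p)$. Hence the Lefschetz decomposition and the Hodge-Riemann relations define a Euclidean norm on $H^*(X_0)$ that depends only on the ring structure, the class $[\omega_0]$ and integration. By (ii) and Theorem \ref{thm:standard}(a), the same recipe defines a norm on each $H^*(X_k)$. The isomorphism $H^*(X_k)\cong H^*(X_0)$ is an isometry, and so is the map induced by any symplectomorphism between two of the $X_k$.

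The map $R$ of \eqref{eq:R} sends $W_k\cap\Omega$ to $W_0\cap\Omega$ and preserves $t'$ and all coordinates other than $t$. So, near the fixed sets, it identifies the equivariant line bundles $L(x_1)$, $L(\tau_2)$ and $L(\varphi_j)$, as well as the normal bundles of $W_k$ and $W_0$. Thus the classes \eqref{eq:hats} have equivariant lifts whose restrictions to the fixed set do not depend on $k$. It follows that they correspond to the classes \eqref{eq:hats} on $X_0$, and that their norms do not depend on $k$.

A given $(X_l,\omega_l)$ has only finitely many integral classes of bounded norm, so $\mu_{X_l}$ takes only finitely many values on them. By Proposition \ref{prop:transfer}, only finitely many of the $X_k$ can be symplectomorphic to $X_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:infinite}]
For $k\geq1$, $X_k$ is not formal. By \cite{DGMS}, it is not homotopy equivalent to a compact K\"ahler manifold. The corollary follows from parts (ii) and (iv) of Theorem \ref{thm:family}.
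\end{proof}

\begin{remark}
Theorem \ref{thm:main} also holds in each complexity $c>2$, with $n_0$ replaced by $n_0+c-2$. Take the product of $X_k$ with a monotone $\C P^{c-2}$ on which the torus acts trivially. Multiplying $\hat\xi$ by the top class of $\C P^{c-2}$ gives classes on the product for which $\mu=\pm k$.
\end{remark}

\end{document}
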